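\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{model}{Model}

\title{On the number of accessible paths in the critical window\\ of house of cards landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the house of cards model, the nodes of the $n$-dimensional hypercube carry independent uniform fitnesses, except that a starting node has fitness $\alpha$ and a target node has fitness $1$. A path between them is accessible if fitness increases along it. Hegarty and Martinsson showed that, in the directed hypercube, accessible paths disappear within a window of width $O(1/n)$ around $\alpha=\frac{\ln n}{n}$. We determine what happens inside this window. For $\alpha=\frac{\ln n+s}{n}$, the probability of an accessible path tends to $\int_0^\infty \frac{te^{-t}}{t+e^{1+s}}\,dt$, and the number of such paths converges to a mixed compound Poisson law in which paths arrive in clusters of size $2^K$, with $K$ Poisson. The approximation of the probability is uniform in $\alpha$ and has a polynomial error. As a consequence, for a random initial fitness the probability is $(\ln n-1-\gamma_{\rm E}+o(1))/n$, where $\gamma_{\rm E}$ is Euler's constant. We also find the limit law in the critical window when back mutations are allowed, for any number of alleles and any target at linear distance.
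\end{abstract}

\setcounter{section}{-1}
\section{Notation}

Let $a\ge2$ be an integer. For $v\in\mathbb Z_a^n$ we write $|v|$ for the number of nonzero coordinates of $v$, and $d(v,v')=|v-v'|$. A \emph{letter} is an element $\sigma$ with $|\sigma|=1$, and its \emph{locus} is the position of its nonzero coordinate. The \emph{Hamming graph} $\mathbb H_{n,a}$ joins every node $v\in\mathbb Z_a^n$ to $v+\sigma$ for every letter $\sigma$. The \emph{directed hypercube} $\Q_n$ is $\mathbb H_{n,2}$ with only those steps allowed that change a $0$ into a $1$. A walk may repeat nodes; a path may not.

The number $a$ and a number $\beta_0\in(0,1]$ are fixed, and $n$ is large. Implicit constants depend only on $a$ and $\beta_0$. The same is true of the positive constant $c$, whose value may change between occurrences. We write $\Ot(h)$ for $O(h\,(\ln n)^{O(1)})$, and $\Po(\mu)$ for the Poisson law of mean $\mu$. Finally, $E_0,E_1,E_2$ are independent exponential variables of mean one.

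\section{Introduction}

A fitness landscape assigns a real number $f(v)$ to each genotype $v$. When mutations are rare and selection is strong, a population moves by single mutations, each of which raises its fitness. This leads to the following notion.

\begin{definition}
A path $v_0,v_1,\dots,v_\ell$ is \emph{accessible} for $f$ if $f(v_0)<f(v_1)<\dots<f(v_\ell)$.
\end{definition}

We study two versions of the house of cards (HoC) model. In both there is a target node $w$ and a parameter $\alpha\in[0,1]$. We set $f(0)=\alpha$ and $f(w)=1$, and all other fitnesses are independent and uniform on $[0,1]$. Put $m=|w|$ and $\beta=m/n$.

\begin{model}[Directed $\alpha$-HoC]\label{mod:dir}
The graph is $\Q_n$ and $w=(1,\dots,1)$. Thus $a=2$ and $\beta=1$.
\end{model}

\begin{model}[$\alpha$-HoC with back mutations]\label{mod:undir}
The graph is $\mathbb H_{n,a}$ and $w$ is any node with $\beta\ge\beta_0$.
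\end{model}

Let $X=X(f)$ be the number of accessible paths from $0$ to $w$, and let $P(n,\alpha)=\Prob(X>0)$.

For Model~\ref{mod:dir}, Hegarty and Martinsson \cite[Theorem 1.2]{HM} proved that $P(n,\frac{\ln n+s_n}{n})$ tends to $1$ if $s_n\to-\infty$ and to $0$ if $s_n\to+\infty$. Berestycki, Brunet and Shi \cite{BBS1} found the limit law of $X$ far below this threshold: if $\alpha=s/n$, then $X/n$ converges in law to $e^{-s}E_1E_2$.

For Model~\ref{mod:undir} with $a=2$, the same authors \cite{BBS2} obtained a first moment bound on the threshold and conjectured that it is sharp. Martinsson \cite{M1} proved this for $\beta\ge0.002$. Li \cite{Li} proved it for all $\beta$, and showed that the critical window has width of order $1/n$, with $P(n,\alpha)$ bounded away from $0$ and $1$ inside it. For more alleles, Schmiegelt and Krug \cite{SK} located the threshold to within $O(1/n)$ on a large class of Cartesian power graphs. They showed that the probability passes there from zero to a positive value, and expected, without proving it, that it passes to one.

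These results leave open whether $P(n,\alpha)$ has a limit inside the window, and what the law of $X$ is there. We are not aware of an earlier answer for either model. The closest result concerns a different problem, directed first-passage percolation on $\Q_n$ with weights on the edges. There, Kistler, Schertzer and Schmidt \cite{KSS} showed that the near-optimal paths form a Cox process directed by $E_1E_2$. One might therefore expect $X$ to be mixed Poisson in the limit. Our first theorem shows that accessible paths instead occur in clusters. Put
\[
p(y)=1-\E\,e^{-yE_1E_2}=\int_0^\infty\frac{yt}{1+yt}\,e^{-t}\,dt .
\]

\begin{theorem}\label{thm:dir}
In Model~\ref{mod:dir}, uniformly in $\alpha\in[0,1]$,
\begin{equation}\label{eq:dirunif}
P(n,\alpha)=p\bigl(n(1-\alpha)^{n-1}/e\bigr)+O(n^{-c}).
\end{equation}
In particular, for each fixed $s\in\mathbb R$,
\begin{equation}
\lim_{n\to\infty}P\Bigl(n,\frac{\ln n+s}{n}\Bigr)=\int_0^\infty\frac{te^{-t}}{t+e^{1+s}}\,dt .
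\end{equation}
For this choice of $\alpha$, the variable $X$ converges in law to $\sum_{i=1}^N2^{K_i}$. Here $N$ has law $\Po(e^{-1-s}E_1E_2)$ given $E_1,E_2$, and the $K_i$ are $\Po(1)$ variables, independent of each other and of $N$.
\end{theorem}

At $\alpha=\frac{\ln n}{n}$ the limiting probability is $0.228\ldots$. The uniform error term lets us add a second term to the estimate $\Prob(X>0)\sim\frac{\ln n}{n}$ of \cite[Corollary 1.3]{HM}.

\begin{corollary}\label{cor:hoc}
In Model~\ref{mod:dir}, let $\alpha$ be uniform on $[0,1]$ and independent of the other fitnesses. Then, with $\gamma_{\rm E}$ denoting Euler's constant,
\[
\Prob(X>0)=\frac{\ln n-1-\gamma_{\rm E}+O(n^{-c})}{n}.
\]
\end{corollary}

\begin{proof}
Let $\lambda=n(1-\alpha)^{n-1}$, the expected number of accessible paths given $\alpha$. Both $P(n,\alpha)$ and $p(\lambda/e)$ are at most $\lambda$, and the integral of $\lambda$ over $\alpha\ge\frac{2\ln n}{n}$ is at most $n^{-2}$. Applying \eqref{eq:dirunif} to the remaining $\alpha$ gives
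\[
\Prob(X>0)=\int_0^1p(\lambda/e)\,d\alpha+O(n^{-1-c}).
\]
Now $p(y)=\Prob(E_0<yE_1E_2)$. With $\xi=\ln(E_1E_2/E_0)-1$, the integral therefore equals
\[
\E\Bigl[1-\exp\Bigl(-\frac{(\ln n+\xi)^+}{n-1}\Bigr)\Bigr]=\frac{\ln n+\E\xi+O(n^{-1/2})}{n},
\]
where we used $\E e^{|\xi|/2}<\infty$. Finally, $\E\xi=-\gamma_{\rm E}-1$.
\end{proof}

Below the threshold, \cite[Corollary 1.4]{HM} states that $X/\E[X]$ and its reciprocal are tight. Our estimates identify the limit, and so extend the theorem of \cite{BBS1} from $\alpha=O(1/n)$ to this entire range.

\begin{corollary}\label{cor:super}
In Model~\ref{mod:dir}, if $\alpha\ge0$ and $\ln n-n\alpha\to\infty$, then $X/\E[X]$ converges in law to $E_1E_2$.
\end{corollary}

The proof is in Section~\ref{sec:super}.

Our second theorem covers both models and contains Theorem~\ref{thm:dir}. To state it, let
\[
\begin{array}{lll}
S(t)=t,& C(t)=1&\text{in Model~\ref{mod:dir}},\\[3pt]
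S(t)=\frac1a\bigl(e^{(a-1)t}-e^{-t}\bigr),\quad& C(t)=S(t)+e^{-t}\quad&\text{in Model~\ref{mod:undir}},
\end{array}
\]
and put
\[
M_d(t)=S(t)^dC(t)^{n-d},\qquad \theta(t)=\beta\frac{S'(t)}{S(t)}+(1-\beta)\frac{C'(t)}{C(t)}.
\]
Let $x_*$ be the positive solution of $M_m(x_*)=1$, and write $\theta=\theta(x_*)$. Define
\[
\lambda=M_m'(1-\alpha),\qquad
b=\begin{cases}0&\text{in Model~\ref{mod:dir}},\\ (a-1)x_*/\theta&\text{in Model~\ref{mod:undir}},\end{cases}
\qquad\kappa=(a-1)x_*+b .
\]
The parameter $\lambda$ decreases with $\alpha$ and measures the position in the window: for bounded $s$,
\begin{equation}\label{eq:window}
\alpha=1-x_*+\frac{\ln n+s}{\theta n}\quad\Longrightarrow\quad\lambda=(1+o(1))\,\theta e^{-s}.
\end{equation}

For a letter $\sigma$ let $\rho(\sigma)=M_{|w-\sigma|}(x_*)$. Consider the following branching random walk. It starts with one particle of position $0$ and weight $1$. For each letter $\sigma$ independently, every particle has children whose displacements form a Poisson process of intensity $1/n$ on $(0,\infty)$. A child with letter $\sigma$ and displacement $y$ has $\rho(\sigma)e^{-\theta y}$ times the weight of its parent. The total weight $W_j$ of generation $j$ is a martingale, and we call its limit $W$. Its law depends only on the model, $a$ and $\beta$. We show in Section~\ref{sec:brw} that $W$ is positive with mean one, and exponential in Model~\ref{mod:dir}.

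\begin{theorem}\label{thm:main}
Consider either model. Let $W'$ be an independent copy of $W$, let $N$ have law $\Po(\lambda e^{-b-\kappa}WW')$ given $W,W'$, and put $Y=\sum_{i=1}^N2^{K_i}$, where the $K_i$ are $\Po(\kappa)$ variables independent of each other and of $N$.
\begin{itemize}
\item[(i)] Uniformly for $1/n\le\lambda\le n$ and $0\le z\le1$,
\[
\E z^X=\E z^Y+O\bigl((1-z)\lambda(1+\lambda)n^{-c}\bigr).
\]
\item[(ii)] Uniformly in $\alpha\in[0,1]$,
\[
P(n,\alpha)=1-\E\exp\bigl(-\lambda e^{-b-\kappa}WW'\bigr)+O(n^{-c}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
For antipodal nodes of the undirected binary hypercube, $x_*=\ln(1+\sqrt2)$ and $\theta=\sqrt2$. With $\alpha$ as in \eqref{eq:window} we get
\[
P(n,\alpha)\longrightarrow1-\E\exp\bigl(-\sqrt2\,(1+\sqrt2)^{-1-\sqrt2}\,e^{-s}\,WW'\bigr).
\]
For every $a$, part (ii) and Proposition~\ref{prop:W} show that $P(n,\alpha)\to1$ whenever $\lambda\to\infty$. For Hamming graphs, this is the transition to probability one expected in \cite{SK}. We do not treat other allele graphs.
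\end{remark}

The theorems are proved in Section~\ref{sec:hoc}. We plant one accessible path, the \emph{spine}, and classify the accessible paths that leave it and later rejoin it. Bounding such excursions from a size-biased path is the method of Martinsson \cite{M1,M2}, also used in \cite{SK}. Conditioning on the neighbourhoods of the two endpoints comes from \cite{BBS1,KSS}. What we add is an exact description of the excursions that survive in the limit. Some are local modifications of the spine, and each of these doubles the size of its cluster. The others leave the spine near $0$ and rejoin it near $w$, and these only tilt the landscape near the endpoints. This description yields an approximate form of the identity that characterizes compound Poisson laws in Stein's method \cite{BCL}.

\section{Results for the branching random walk}\label{sec:brw}

Write $u=S/C$ and $u_*=u(x_*)$. In Model~\ref{mod:dir}, all of $x_*$, $u_*$, $\theta$ and $\rho(\sigma)$ equal $1$. In Model~\ref{mod:undir},
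\begin{equation}\label{eq:ode}
\frac{S'}{S}=\frac1u+a-2,\qquad\frac{C'}{C}=(a-1)u,\qquad u'=(1-u)(1+(a-1)u).
\end{equation}
The weight $\rho$ equals $1/u_*$ for $m$ letters, $1$ for $(a-2)m$ letters, and $u_*$ for the other $(a-1)(n-m)$. Hence, in both models,
\begin{equation}\label{eq:sumrho}
\sum_\sigma\rho(\sigma)=n\theta .
\end{equation}
In Model~\ref{mod:undir} we have $\sinh x_*\le S(x_*)\le1$. It follows that $x_*\le\ln(1+\sqrt2)<1$ and $u_*\le1/(1+e^{-x_*})\le1/\sqrt2$. Since $\beta\ge\beta_0$, the numbers $x_*$, $\theta$ and $\rho(\sigma)$ lie between two positive constants.

\begin{proposition}\label{prop:W}
There are constants $\eta,r\in(0,1)$ such that
\begin{equation}\label{eq:contract}
\frac{1}{(1+\eta)n\theta}\sum_\sigma\rho(\sigma)^{1+\eta}\le r .
\end{equation}
Moreover $\E W=1$, $\E W^{1+\eta}=O(1)$, $\E|W-W_j|=O(e^{-cj})$, and $\E e^{-yWW'}=O(y^{-c})$ for $y\ge1$. In Model~\ref{mod:dir}, $W$ is exponentially distributed.
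\end{proposition}

\begin{proof}
As a function of $\eta\in[0,1]$, the left side of \eqref{eq:contract} has bounded second derivative. At $\eta=0$ it has value $1$ and derivative $(n\theta)^{-1}\sum\rho\ln\rho-1$. This derivative is $-1$ in Model~\ref{mod:dir}. In Model~\ref{mod:undir}, the definition of $x_*$ and \eqref{eq:ode} give
\[
\beta\ln\frac1{u_*}=\ln C(x_*)=\int_0^{u_*}\frac{(a-1)v\,dv}{(1-v)(1+(a-1)v)}\le-\frac{a-1}{2}\ln(1-u_*^2)\le(a-1)u_*^2\ln2 .
\]
Also $\theta\ge(a-1)u_*$. Only the $m$ letters of weight $1/u_*$ have $\ln\rho>0$, so the derivative is at most $\ln2-1<0$. This proves \eqref{eq:contract}.

The moment bounds follow by the standard argument of Biggins \cite{Big}. By \eqref{eq:contract}, the $(1+\eta)$th powers of the weights in generation $j$ have expected sum at most $r^j$. Given that generation, $W_{j+1}-W_j$ is a weighted sum of independent copies of $W_1-1$, which has mean zero and bounded variance. For independent centred variables and $1\le q\le2$, the von Bahr--Esseen inequality \cite{vBE} says that $\E|\sum\xi_i|^q\le2\sum\E|\xi_i|^q$. Hence $\E|W_{j+1}-W_j|^{1+\eta}=O(r^j)$, and $W_j\to W$ geometrically fast in $L^{1+\eta}$.

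Let $\varphi(y)=\E e^{-yW}$. Decomposing $W$ over the first generation gives
\begin{equation}\label{eq:laplace}
-\ln\varphi(y)=\frac1{n\theta}\sum_\sigma\int_0^{y\rho(\sigma)}\frac{1-\varphi(v)}{v}\,dv .
\end{equation}
The moment bounds imply $1-\varphi(1)\ge c$, so $\varphi(y)=O(y^{-c})$. Therefore
\[
\E e^{-yWW'}\le\varphi(\sqrt y)+\Prob(W'\le1/\sqrt y)\le(1+e)\varphi(\sqrt y)=O(y^{-c}).
\]
In Model~\ref{mod:dir}, \eqref{eq:laplace} gives $y\varphi'=-\varphi(1-\varphi)$. Together with $\E W=1$, this forces $\varphi(y)=1/(1+y)$.
\end{proof}

We now find an approximate copy of $W$ inside the landscape. Let
\[
T=\frac{\ln n}{8(a-1)},\qquad k=\lfloor\theta T/2\rfloor .
\]
By a Chernoff bound, a sum $\Gamma$ of $k$ independent exponential variables of rate $\theta$ satisfies
\begin{equation}\label{eq:gamma}
\Prob(\Gamma>T)=O(n^{-c}).
\end{equation}
For a field $f$ of independent uniform variables, define
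\begin{equation}\label{eq:Z}
Z(f)=\sum\rho(\sigma_1)\cdots\rho(\sigma_k)\,e^{-n\theta f(v_k)},\qquad v_i=\sigma_1+\dots+\sigma_i .
\end{equation}
The sum is over the $k$-tuples of letters with distinct loci for which $f(v_1)<\dots<f(v_k)\le T/n$.

\begin{proposition}\label{prop:couple}
There is a coupling in which $\E|Z(f)-W|=O(n^{-c})$.
\end{proposition}

\begin{proof}
Discard all particles with position above $T$, and let $\widehat W$ be the remaining weight in generation $k$. Then $\E[W_k-\widehat W]=\Prob(\Gamma>T)$. The expected number of remaining particles in all generations is $e^{(a-1)T}=n^{1/8}$. Hence there are at most $n^{1/4}$ of them with probability at least $1-n^{-1/8}$.

We match particles with nodes, one generation at a time. A particle with ancestral letters $\sigma_1,\dots,\sigma_i$ and position $y$ is to be matched with the node $v=\sigma_1+\dots+\sigma_i$, where $|v|=i$ and $nf(v)=y$. Suppose this has succeeded up to generation $i<k$, with at most $n^{1/4}$ particles. No fitness at distance $i+1$ from $0$ has been examined yet.

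For a matched node $v$ of generation $i$ and a letter $\sigma$, call $(v,\sigma)$ \emph{spoiled} if $|v+\sigma|\le i$, or if $v+\sigma$ is adjacent to another matched node of generation $i$. Two nodes at distance $i$ from $0$ have at most one common neighbour at distance $i+1$, so there are $O(n^{1/2})$ spoiled pairs. Declare failure if a spoiled pair produces a remaining child, or a node at distance $i+1$ with fitness at most $T/n$. This has probability $O(Tn^{-1/2})$.

The $O(n^{5/4})$ unspoiled pairs lead to distinct nodes. For each of them, restrict the one-point process $\{nf(v+\sigma)\}$ to $(y,T]$. It can be coupled to equal a Poisson process of intensity $1/n$ on $(y,T]$, except with probability $O(T^2/n^2)$.

Summing over the $k$ generations gives $\Prob(Z\ne\widehat W)=O(n^{-1/8})$. Integrating \eqref{eq:Z} and using \eqref{eq:sumrho} shows that $\E Z\le1=\E W$. Thus
\[
\E|Z-W|\le2\E(W-Z)^+\le2\E|W-\widehat W|+2\E[W;Z\ne\widehat W],
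\]
and the claim follows from Proposition~\ref{prop:W} and H\"older's inequality.
\end{proof}

\section{Results for the two landscape models}\label{sec:hoc}

We treat the two models together. Put $x=1-\alpha$. After subtracting $\alpha$ from the endpoint fitnesses, and from all others modulo $1$, we may assume that $f(0)=0$ and $f(w)=x$.

Until Section~\ref{sec:proof} we assume that $1/n\le\lambda\le n$. The function $M_m'(t)=n\theta(t)\exp(n\int_{x_*}^t\theta(y)\,dy)$ is increasing, so this assumption gives
\begin{equation}\label{eq:x}
x=x_*+O(\ln n/n).
\end{equation}
The symbol $\eps$ stands for any quantity of the form $O((1+\lambda)n^{-c})$. Besides $T$ and $k$, we use the scales
\[
\tau=(\ln n)^2/n,\qquad R=\lceil(\ln n)^3\rceil .
\]

A \emph{timed walk} of duration $t$ is a walk $\gamma_0,\dots,\gamma_\ell$ with $\ell\ge1$, together with times $0=t_0<t_1<\dots<t_\ell=t$. Its letters are $\sigma_i=\gamma_i-\gamma_{i-1}$ and its \emph{gaps} are $\Delta_i=t_i-t_{i-1}$. We measure timed walks by counting measure on the walk and Lebesgue measure on $(t_1,\dots,t_{\ell-1})$.

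The functions $S$ and $C$ are the exponential generating functions of walks at one locus, between distinct and between equal alleles respectively. Hence $M_d$ is the exponential generating function of walks between two nodes at distance $d$ (in $\Q_n$, provided there is such a walk). The timed walks of duration $t$ between these nodes therefore have total mass $M_d'(t)$.

In particular, the timed walks of duration $x$ from $0$ to $w$ have mass $\lambda$. The \emph{spine} $\gamma$ is a sample from this measure, normalized, and is independent of $f$. If $\gamma$ is self-avoiding, let $f^\gamma$ be the field obtained from $f$ by setting $f^\gamma(\gamma_i)=t_i$ for all $i$. We regard an accessible path as a timed walk whose times are its fitnesses.

\begin{proposition}\label{prop:plant}
For every bounded measurable $g$,
\[
\E\sum_{\pi}g(\pi,f)=\lambda\,\E\bigl[g(\gamma,f^\gamma);\ \gamma\text{ is self-avoiding}\bigr],
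\]
where the sum is over the accessible paths from $0$ to $w$.
\end{proposition}

\begin{proof}
For each path, integrate over the fitnesses of its interior nodes, whose joint density is $1$. Then sum over the paths.
\end{proof}

This identity holds for every $\alpha<1$, and shows that $\E[X]\le\lambda$.

\subsection{Useful formulas for the spine}

Note that $\ell\ge m\ge\beta_0n$. For $j\le2R$, the \emph{$j$-ends} of the spine are the pairs $(\sigma_i,\Delta_i)$ of its first $j$ and last $j$ steps. Let $\nu$ be the law of a pair $(\sigma,\Delta)$ with density $\rho(\sigma)e^{-n\theta\Delta}$, $\Delta>0$. This is a probability measure by \eqref{eq:sumrho}, and it gives each letter probability $O(1/n)$.

\begin{proposition}\label{prop:ends}
If $\Sigma$ is a set of at most $4R$ letters with distinct loci and sum $v$, and $0\le y\le(\ln n)^4/n$, then
\begin{equation}\label{eq:ends}
M'_{|w-v|}(x-y)=\bigl(1+\Ot(1/n)\bigr)\,\lambda\,e^{-n\theta y}\prod_{\sigma\in\Sigma}\rho(\sigma).
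\end{equation}
For $j\le2R$, the law of the $j$-ends is within $\Ot(1/n)$ of $\nu^{\otimes2j}$ in total variation.
\end{proposition}

\begin{proof}
Put $t=x-y=x_*+\Ot(1/n)$. Since $|w-v|=m+O(R)$, the logarithmic derivative of $M_{|w-v|}$ at $t$ is $n\theta(1+\Ot(1/n))$, as is that of $M_m$ on $[t,x]$. Since the loci are distinct,
\[
\frac{M_{|w-v|}(t)}{M_m(t)}=\prod_{\sigma\in\Sigma}\frac{M_{|w-\sigma|}(t)}{M_m(t)}=\bigl(1+\Ot(1/n)\bigr)\prod_{\sigma\in\Sigma}\rho(\sigma).
\]
These two facts give \eqref{eq:ends}.

At a configuration with distinct loci, letter sum $v$ and gap sum $y$, the $j$-ends have density $M'_{|w-v|}(x-y)/\lambda$. The configurations covered by \eqref{eq:ends} have $\nu^{\otimes2j}$-measure $1-\Ot(1/n)$, which proves the second claim.
\end{proof}

Let $Z'(f)$ be \eqref{eq:Z} evaluated on the field $v\mapsto x-f(w-v)\bmod1$, and put $\Lambda=\Lambda(f)=Z(f)Z'(f)$. The two factors depend only on the disjoint balls of radius $k$ about $0$ and $w$. By Proposition~\ref{prop:couple}, we can arrange that
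\begin{equation}\label{eq:Lambda}
\E|\Lambda-WW'|=O(n^{-c}).
\end{equation}
Call the $k$-ends \emph{regular} if, at each end, the $k$ loci are distinct and the $k$ gaps sum to at most $T/n$. In that case let $f^\circ$ be obtained from $f$ by setting $f^\circ(\gamma_i)=t_i$ for $i\le k$ and for $i\ge\ell-k$. Otherwise let $f^\circ=f$. Thus $f^\circ$ is a function of $f$ and the $k$-ends.

\begin{proposition}\label{prop:tilt}
The $k$-ends are regular with probability $1-O(n^{-c})$. Uniformly over $|g|\le1$,
\begin{equation}\label{eq:tilt}
\E g(f^\circ)=\E[\Lambda g(f)]+O(n^{-c}).
\end{equation}
If a set $A$ of fields satisfies $\Prob(f\in A)=\eps$, then also $\Prob(f^\circ\in A)=\eps$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:ends}, we may give the $k$-ends the law $\nu^{\otimes2k}$. The first claim then follows from \eqref{eq:gamma}. The integration used for Proposition~\ref{prop:plant} gives the exact identity $\E[\Lambda g(f)]=\E[g(f^\circ);\text{ regular}]$, which proves \eqref{eq:tilt}. Finally, by \eqref{eq:Lambda} and H\"older's inequality,
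\[
\E[\Lambda;f\in A]=O\bigl(n^{-c}+\Prob(f\in A)^{\eta/(1+\eta)}\bigr).\qedhere
\]
\end{proof}

Call a pair of indices $i<j$ \emph{short} if $t_j-t_i<\tau$, \emph{long} if $t_j-t_i>x-\tau$, and \emph{intermediate} otherwise. The next proposition controls intermediate pairs. The inequality \eqref{eq:gap} in its proof is a quantitative form, for Hamming graphs, of the sharpness condition of \cite{M2,SK}.

\begin{proposition}\label{prop:bulk}
There is a constant $c_0>0$ such that, with probability $1-O(e^{-c(\ln n)^2})$, every intermediate pair satisfies
\begin{equation}\label{eq:bulk}
d\ge c_0nt\quad\text{and}\quad M_d'(t)\le e^{-c_0(\ln n)^2},\qquad\text{where } d=d(\gamma_i,\gamma_j),\ t=t_j-t_i .
\end{equation}
\end{proposition}

\begin{proof}
Concatenating walks gives $\sum_{v'}M_{|v'|}(y)M_{|v-v'|}(y')=M_{|v|}(y+y')$, where in $\Q_n$ the sum is over $v'\le v$. Differentiate this in $y$ and $y'$, and apply it to the parts of the spine before $\gamma_i$ and after $\gamma_j$. We find that the expected number of pairs with $\gamma_j-\gamma_i=v$ and $t_j-t_i\in dt$, for $0<t<x$, is
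\[
\lambda^{-1}M'_{|v|}(t)\Bigl[(x-t)M''_{|w-v|}(x-t)+2M'_{|w-v|}(x-t)\Bigr]dt .
\]
The second term accounts for $i=0$ and for $j=\ell$. On $[\tau,1]$, both $M_d'$ and $M_d''$ are at most $n^{O(1)}M_d$. Hence, for $\tau\le t\le x-\tau$, this density is at most $n^{O(1)}\Prob(V_t=v)$, where
\[
\Prob(V_t=v)=M_{|v|}(t)M_{|w-v|}(x-t)/M_m(x).
\]
The coordinates of $V_t$ are independent. It suffices to show, uniformly in such $t$, that $|V_t|\ge cnt$ and $M_{|V_t|}(t)\le e^{-cn\tau}$ except with probability $e^{-cn\tau}$.

In Model~\ref{mod:dir}, $|V_t|$ is binomial with parameters $n$ and $t/x\ge t$. It is at least $nt/2$ except with probability $e^{-n\tau/8}$, and then $M_{|V_t|}(t)\le t^{nt/2}\le e^{-nt(1-t)/2}\le e^{-n\tau/4}$.

In Model~\ref{mod:undir}, put
\[
\psi=\frac{\ln C}{\ln(1/u)},\qquad G=\psi\frac{S'}{S}+(1-\psi)\frac{C'}{C}.
\]
Then $M_d(t)=u(t)^{d-n\psi(t)}$, $\psi(x_*)=\beta$ and $G(x_*)=\theta$. By \eqref{eq:ode},
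\[
G=(a-1)u+\frac{1-u}{\ln(1/u)}\cdot\frac{F}{u},\qquad F=(1+(a-1)u)\ln C .
\]
The first fraction equals $\int_0^1u^y\,dy$, so it increases with $u$. As a function of $u$, $F$ vanishes at $0$ and has the increasing derivative $(a-1)(\ln C+\frac{u}{1-u})$. So $F/u$ also increases with $u$. Consequently $G'\ge(a-1)u'\ge c$ on $(0,1]$.

Next we use the identity
\[
\beta\frac{S(x-t)}{S(x)}+(1-\beta)\frac{C(x-t)}{C(x)}=C(-t)+\theta(x)S(-t).
\]
It holds for all real $\beta$ and all $x>0$, because both sides are linear combinations of $e^t$ and $e^{-(a-1)t}$ with the same value and derivative at $t=0$. Multiplied by $C(t)$, its left side is the expected proportion of zero coordinates in $V_t$. Using it once as it stands, and once with $(\beta,x)$ replaced by $(\psi(t),t)$, we get
\[
1-\E|V_t|/n=C(t)\bigl[C(-t)+\theta(x)S(-t)\bigr],\qquad1-\psi(t)=C(t)\bigl[C(-t)+G(t)S(-t)\bigr].
\]
We have $-S(-t)\ge t/a$. By \eqref{eq:x} and $x-t\ge\tau$, we also have $\theta(x)-G(t)\ge c(x-t)$. Therefore
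\begin{equation}\label{eq:gap}
\E|V_t|-n\psi(t)=-nC(t)S(-t)\bigl(\theta(x)-G(t)\bigr)\ge cnt(x-t).
\end{equation}

The probability that a given coordinate of $V_t$ is nonzero is Lipschitz in $t$, and it lies in $\{0,1\}$ at $t=0$ and at $t=x$. So $\operatorname{Var}|V_t|=O(nt(x-t))$. By Bernstein's inequality, $|V_t|\ge n\psi(t)+cnt(x-t)$ except with probability $e^{-cn\tau}$. This gives both required bounds, since $u\le1-c$ on $(0,1]$ and $\psi\ge c$ on $[x/2,1]$.
\end{proof}

A \emph{repetition} is a pair of positions $i<j<i+R$ for which $\sigma_i$ and $\sigma_j$ have the same locus.

\begin{definition}
A timed walk of duration $x$ from $0$ to $w$ is \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $|\ell-n\theta x_*|\le n^{2/3}$ and $\bigl|\sum\Delta_i^2-\frac{2x^2}{\ell+1}\bigr|\le n^{-4/3}$. Every gap is less than $\tau$, and any $R$ consecutive gaps sum to more than $\tau$.
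\item[(G2)] The first $2R$ and last $2R$ letters have $4R$ distinct loci. Any $R$ consecutive letters contain at most one repetition, and there are at most $n^{1/2}$ repetitions in all.
\item[(G3)] Every intermediate pair satisfies \eqref{eq:bulk}.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:good}
The spine is good with probability $1-O(n^{-1/3})$.
\end{proposition}

\begin{proof}
For $|y|\le1$,
\[
\E e^{y(\ell-1)}=M_m'(e^yx)/M_m'(x)=\exp\bigl(ynx\theta(x)+O(|y|+ny^2)\bigr).
\]
Taking $y=\pm n^{-1/2}$ gives the bound on $\ell$. Given the walk, the times are the order statistics of $\ell-1$ uniform points in $[0,x]$. So $\sum\Delta_i^2$ has mean $2x^2/(\ell+1)$ and variance $O(\ell^{-3})$, and Chebyshev's inequality applies. The other conditions in (G1) fail with superpolynomially small probability, by binomial tail bounds.

The first condition in (G2) follows from Proposition~\ref{prop:ends}. For the others, suppose for a moment that walks are weighted by $x^\ell/\ell!$ instead of $x^{\ell-1}/(\ell-1)!$. The product form of $M_m$ then shows that a given locus is used exactly $j$ times with probability $O((a-1)^j/j!)$. The law of the spine's walk has density $\ell/(nx\theta(x))$ with respect to this law, and that is $O(1)$ under (G1). So we may assume that no locus is used more than $\ln n$ times.

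Given the multiset of letters, their order is uniformly random. A given pair of positions therefore shares a locus with probability $\Ot(1/n)$, and two given distinct pairs both do so with probability $\Ot(n^{-2})$. A union bound and Markov's inequality give the rest of (G2), with failure probability $\Ot(n^{-1/2})$. Condition (G3) is Proposition~\ref{prop:bulk}.
\end{proof}

We record some consequences of goodness. A short pair has $j-i<R$. A long pair has $i<R$ and $j>\ell-R$, and so $d(\gamma_i,\gamma_j)\ge m-2R$. Thus
\begin{equation}\label{eq:far}
d(\gamma_i,\gamma_j)\ge cn(t_j-t_i)\ge c(\ln n)^2\quad\text{for every pair that is not short.}
\end{equation}
Together with (G1), this shows that
\begin{equation}\label{eq:sparse}
\text{any ball of radius $2R$ contains $\gamma_i$ for only $\Ot(1)$ indices $i$.}
\end{equation}
For a short pair, (G2) gives
\begin{equation}\label{eq:near}
d(\gamma_i,\gamma_j)=\begin{cases}j-i&\text{if $\sigma_{i+1},\dots,\sigma_j$ contain no repetition},\\ j-i-2&\text{if two of these letters cancel},\\ j-i-1&\text{otherwise}.\end{cases}
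\end{equation}

The \emph{middle} of the spine consists of the nodes $\gamma_i$ with $k<i<\ell-k$, and its \emph{core} of those with $2R\le i\le\ell-2R$. Let $U$ consist of the middle together with all nodes within distance one of the core. By (G2) and \eqref{eq:far}, if the spine is good, then $U$ is disjoint from the balls of radius $k$ about $0$ and $w$.

\subsection{Counting local modifications}

We need two standard facts on Poisson approximation; see \cite[Lemma 1.1.1]{BHJ} and \cite[Theorem 1]{AGG}.

\begin{lemma}\label{lem:stein}
\textup{(i)} For $\mu>0$ and $A\subseteq\mathbb Z_{\ge0}$ there is a function $g$ with $|g|\le1$ and
\[
\mu g(j+1)-jg(j)=1_A(j)-\Po(\mu)(A)\qquad(j\ge0).
\]
\textup{(ii)} Suppose each of finitely many events $A_i$ is independent of the family $\{A_j:j\notin\mathcal N_i\}$, where $i\in\mathcal N_i$. Then the total variation distance between the number of these events that occur and $\Po(\sum\Prob(A_i))$ is at most
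\[
2\sum_i\sum_{j\in\mathcal N_i}\Prob(A_i)\Prob(A_j)+2\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\Prob(A_i\cap A_j).
\]
\end{lemma}

In the word $\sigma_{k+1}\cdots\sigma_{\ell-k}$ we count three patterns:
\begin{itemize}
\item $B_1$ counts the $i$ with $\sigma_{i+1}=-\sigma_i$;
\item $B_2$ counts the $i$ for which $\sigma_i$ and $\sigma_{i+1}$ have the same locus but do not cancel;
\item $B_3$ counts the $i$ with $\sigma_{i+2}=-\sigma_i$.
\end{itemize}
A \emph{chord} is an edge from $\gamma_i$ to $\gamma_j$ with $j\ge i+2$. By (G2), \eqref{eq:far} and \eqref{eq:near}, a good spine is self-avoiding if and only if $B_1=0$. In that case it has exactly $B_2+B_3$ chords, and their time intervals $(t_i,t_j)$ are disjoint. For $a=2$, the Poisson limit of $B_1+B_3$ was noted by Li \cite{Li}.

\begin{proposition}\label{prop:B}
Up to an error $O(n^{-1/3})$ in total variation, $B_1$, $B_2$, $B_3$ and the $k$-ends are independent, and $B_1,B_2,B_3$ are Poisson with means $b_1=b$, $b_2=(a-2)x_*$ and $b_3=b$.
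\end{proposition}

\begin{proof}
In Model~\ref{mod:dir} all three counts vanish, so consider Model~\ref{mod:undir}. Let $\mathcal E$ denote the $k$-ends, let $x'=t_{\ell-k}-t_k$, and let $L=\ell-2k$. Given $\mathcal E$, the word $\sigma_{k+1}\cdots\sigma_{\ell-k}$ has a prescribed sum, and each such word has probability proportional to $x'^{\,L-1}/(L-1)!$. Consider three operations on words:
\begin{enumerate}
\item Insert $(\sigma,-\sigma)$ somewhere. There are $(L+1)(a-1)n$ ways.
\item Replace a letter $\sigma_i$ by $(\sigma,\sigma_i-\sigma)$, where $\sigma\ne\sigma_i$ has the locus of $\sigma_i$. There are $L(a-2)$ ways.
\item Replace a letter $\sigma_i$ by $(\sigma,\sigma_i,-\sigma)$. There are $L(a-1)n$ ways.
\end{enumerate}
Words with a chosen operation of type $h$ correspond bijectively to words with a marked occurrence of pattern $h$. Write $B=(B_1,B_2,B_3)$, and let $B^{(h)}$ be its value after a uniformly chosen operation of type $h$. (If $a=2$, then $B_2=0$ and we omit $h=2$.) Comparing weights gives
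\[
\E[B_h\,g(B,\mathcal E)]=\E[\mu_h\,g(B^{(h)},\mathcal E)],
\]
where
\[
\mu_1=\frac{(a-1)nx'^2}{L},\qquad\mu_2=(a-2)x',\qquad\mu_3=\frac{(a-1)nx'^2}{L+1}.
\]
Each $\mu_h$ is bounded, and equals $b_h+O(n^{-1/3})$ on a good spine.

Let $e_h$ be the $h$th unit vector. We have $B^{(h)}=B+e_h$ unless the operation takes place within three positions of a letter in a repetition, or $h\ne2$ and $\sigma$ shares its locus with a letter within three positions. On a good spine these exceptions have probability $O(n^{-1/2})$. Hence, for $|g|\le1$,
\[
\E[B_h\,g(B,\mathcal E)]=b_h\,\E[g(B+e_h,\mathcal E)]+O(n^{-1/3}).
\]
Given an event for $(B,\mathcal E)$, choose $g$ as a function of $B_h$ by Lemma~\ref{lem:stein}(i), separately for each value of the other variables. This shows that $B_h$ may be replaced by a $\Po(b_h)$ variable independent of the others, at a cost of $O(n^{-1/3})$. We do so for each $h$ in turn.
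\end{proof}

Chords shorten the spine. There are also local modifications that use new nodes. A \emph{detour} is a walk between two nodes of the core, obtained from the piece of spine between them in one of the following ways:
\begin{itemize}
\item a \emph{swap} replaces $(\sigma_i,\sigma_{i+1})$ by $(\sigma_{i+1},\sigma_i)$, where the two loci differ;
\item a \emph{split} replaces $\sigma_i$ by $(\sigma,\sigma_i-\sigma)$, where $\sigma\ne\sigma_i$ has the locus of $\sigma_i$;
\item a \emph{sidestep} replaces $\sigma_i$ by $(\sigma,\sigma_i,-\sigma)$, where $\sigma$ has another locus.
\end{itemize}
In Model~\ref{mod:dir} there are only swaps. Let $f'$ be a new independent uniform field. A detour is \emph{open} if the values of $f'$ at its interior nodes are increasing and lie in the time interval of the piece it replaces. Let $J$ be the number of open detours.

\begin{proposition}\label{prop:J}
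Condition on any good spine. Then $J$ is within $O(n^{-1/3})$ of $\Po(ax_*+b)$ in total variation. If the spine is also self-avoiding, then with probability $1-O(n^{-1/3})$ no open detour has an interior node on the spine, and the open detours and the chords have pairwise disjoint time intervals.
\end{proposition}

\begin{proof}
Let $p_D$ be the probability that the detour $D$ is open. It equals $\Delta_i+\Delta_{i+1}$ for a swap, $\Delta_i$ for a split and $\Delta_i^2/2$ for a sidestep. By (G1) and (G2), the sums of $p_D$ over the three types are $2x_*$, $(a-2)x_*$ and $b$, each up to $O(n^{-1/3})$.

By \eqref{eq:sparse}, any node is interior to $\Ot(1)$ detours. Suppose that $D\ne D'$ share an interior node. They can both be open only if their time intervals overlap. Inspection of the three types shows that distinct detours with overlapping intervals have different sets of interior nodes. So one of them, say $D'$, has an interior node that the other lacks, and both are open with probability at most $2\tau p_D$. Summing over all pairs that share an interior node gives $\Ot(1/n)$. The sum of $p_Dp_{D'}$ over these pairs, including $D=D'$, is also $\Ot(1/n)$. Lemma~\ref{lem:stein}(ii) now proves the first claim.

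The sum of $p_D$ over the detours overlapping a given piece of at most three steps is $O(\tau+n\tau^2)=\Ot(1/n)$. Detours with disjoint interiors are independent. Together with the previous paragraph, this shows that two open detours overlap with probability $\Ot(1/n)$. There are at most $n^{1/2}$ chords, so an open detour overlaps a chord with probability $\Ot(n^{-1/2})$.

Finally, $\Ot(n)$ sidesteps have an interior node on the spine, and each is open with probability at most $\tau^2$. If the interior node of a swap or split lies on the spine, then one of its two edges joins the endpoints of a chord. Hence there are $O(n^{1/2})$ such detours, and each is open with probability at most $2\tau$.
\end{proof}

\subsection{Upper bounds for other excursions}

Let the spine be self-avoiding. A \emph{bypass} for the pair $i<j$ is a path from $\gamma_i$ to $\gamma_j$ that is accessible for $f^\gamma$, has no interior node on the spine, and is not an edge of the spine. It is \emph{global} if $i\le k$ and $j\ge\ell-k$.

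\begin{proposition}\label{prop:bypass}
The probability that the spine is good and self-avoiding, and has a bypass that is neither a chord, nor a detour, nor global, is $\eps$.
\end{proposition}

\begin{proof}
Condition on a good self-avoiding spine. For a pair $i<j$, let $d=d(\gamma_i,\gamma_j)\ge1$ and $t=t_j-t_i$. The expected number of its bypasses of length $h$ is at most the derivative at $t$ of the degree $h$ term of $M_d$. In particular, the expected number of all its bypasses is at most $M_d'(t)$.

\emph{Intermediate pairs.} By (G3), these contribute $O(n^2e^{-c_0(\ln n)^2})$ in total.

\emph{Short pairs.} There are $\Ot(n)$ of them. For $t\le2\tau$ we have $S(t)=t+O(t^2)$ and $C(t)^{n-d}=1+At^2+O(nt^3+n^2t^4)$, with $A=O(n)$. So each of the following is $\Ot(n^{-3})$ at $2\tau$:
\begin{itemize}
\item all of $M_d$, when $d\ge3$;
\item the terms of $M_2$ of degree at least $3$;
\item the terms of $M_1$ of degree at least $4$.
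\end{itemize}
All coefficients are nonnegative, and $ht^{h-1}\le(2\tau)^h/\tau$ for $t\le\tau$. The corresponding bypasses therefore contribute $\Ot(n^{-2})$ per pair, and $\Ot(1/n)$ in total.

Apart from chords, this leaves bypasses with $d=2$ and length $2$, or with $d=1$ and length $2$ or $3$. Their expected number is $O(\tau+n\tau^2)=\Ot(1/n)$ per pair. By \eqref{eq:near} and (G2), only $\Ot(n^{1/2})$ short pairs have $j-i\ne d$ or have an endpoint outside the core. These pairs contribute $\Ot(n^{-1/2})$.

For the remaining pairs, a path of length $2$ is a swap or a split. A path of length $3$ between adjacent nodes is either a sidestep or uses a single locus. There are $O(1)$ paths of the last kind per pair, and they contribute $O(n\tau^2)$ in total.

\emph{Long pairs.} These have the form $(i,\ell-j)$ with $i,j<R$. Let $A_i=\prod_{h\le i}\rho(\sigma_h)e^{-n\theta\Delta_h}$, and let $A_j'$ be the same product over the last $j$ steps. By \eqref{eq:ends}, the conditional probability that some long pair has a bypass that is not global is at most
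\[
\min\Bigl\{1,\ 2\lambda\sum_{i,j<R,\ \max(i,j)>k}A_iA_j'\Bigr\}.
\]
This is a bounded function of the $R$-ends. At a cost of $\Ot(1/n)$ we may take its expectation under $\nu^{\otimes2R}$. Under that law, $\E(A_iA_j')^\eta\le r^{i+j}$ by \eqref{eq:contract}. Since $\min\{1,\sum y_h\}\le\sum y_h^\eta$ for nonnegative $y_h$, the expectation is $O(\lambda^\eta r^k)=\eps$.
\end{proof}

We also need to know that the rest of the spine does not disturb the paths that are accessible once its ends have been planted.

\begin{proposition}\label{prop:avoid}
With probability $1-\eps$, no path from $0$ to $w$ that is accessible for $f^\circ$ meets $U$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:plant} and~\ref{prop:good}, with probability $1-\eps$ the field $f$ has at most $n^{1/4}$ accessible paths from $0$ to $w$, all of them good. By Proposition~\ref{prop:tilt}, the same holds for $f^\circ$. We work on this event, which is determined by $f$ and the $k$-ends. Let $\mathcal V$ be the set of nodes on these paths. Then $|\mathcal V|=O(n^{5/4})$. By \eqref{eq:sparse}, only $\Ot(n^{1/4})$ nodes of $\mathcal V$ lie within distance $2R$ of $0$ or $w$.

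First let $k<i<2R$. By Proposition~\ref{prop:ends}, we may give the $2R$-ends the law $\nu^{\otimes4R}$. Given $f$, the $k$-ends and $\gamma_{i-1}$, the node $\gamma_i$ then takes each value with probability $O(1/n)$. So the probability that some such $\gamma_i$ lies in $\mathcal V$ is $\Ot(n^{-3/4})$. The other end is symmetric.

It remains to show that the core avoids the $O(n^{9/4})$ nodes within distance one of $\mathcal V$. Condition on $f$ and on the $k$-ends, which we may assume to be regular with $2k$ distinct loci. The rest of the spine is sampled from the timed walks from $\gamma_k$ to $\gamma_{\ell-k}$ of the appropriate duration. By \eqref{eq:ends}, their total mass $\lambda'$ is at least $n^{-O(1)}$.

If the spine is good and $i$ is an index of the core, then both $(k,i)$ and $(i,\ell-k)$ are intermediate pairs. So the conditional probability that the spine is good and its core visits a given node $v$ is at most
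\[
\frac1{\lambda'}\int M'_{d(\gamma_k,v)}(t-t_k)\,M'_{d(v,\gamma_{\ell-k})}(t_{\ell-k}-t)\,dt,
\]
where the integral is over those $t$ for which both factors are at most $e^{-c_0(\ln n)^2}$. This is superpolynomially small, and a union bound over $v$ finishes the proof.
\end{proof}

\subsection{Computing the size-biased law of $X$}

\begin{proposition}\label{prop:key}
Let $\widehat K$ have law $\Po(2\kappa)$ and be independent of $f$. Uniformly over $|g|\le1$,
\[
\E[X\,g(X,\Lambda)]=\lambda e^{-b}\,\E\bigl[\Lambda\,g(X+2^{\widehat K},\Lambda)\bigr]+\lambda\eps .
\]
\end{proposition}

\begin{proof}
Suppose that the spine is good and self-avoiding, with regular $k$-ends. Let $f^\dagger$ equal $f'$ on $U$ and $f^\circ$ elsewhere. Let $f^*$ be obtained from $f^\dagger$ by setting $f^*(\gamma_i)=t_i$ on the middle of the spine. Given the spine, $f^\dagger$ has the law of $f^\circ$, and $f^*$ has the law of $f^\gamma$. So, outside an event of probability $\eps$, we may use the conclusions of Proposition~\ref{prop:J}, of Proposition~\ref{prop:bypass} for $f^*$, and of Proposition~\ref{prop:avoid} for both $f^\circ$ and $f^\dagger$. We claim that then
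\begin{equation}\label{eq:decomp}
X(f^*)=X(f^\circ)+2^{J+B_2+B_3},\qquad\Lambda(f^*)=\Lambda(f^\circ).
\end{equation}
The second identity holds because $U$ avoids the two balls on which $\Lambda$ depends.

For the first, take a path from $0$ to $w$ that is accessible for $f^*$. It visits nodes of the spine in increasing order of index, so it is a concatenation of spine edges and bypasses.

If it uses a global bypass, it avoids the middle of the spine. It is then accessible for $f^\dagger$, so it avoids $U$, and so it is accessible for $f^\circ$. Conversely, a path that is accessible for $f^\circ$ avoids $U$. It is therefore accessible for $f^*$ and uses a global bypass. Hence exactly $X(f^\circ)$ paths use a global bypass.

The interior nodes of detours lie in $U$, where $f^*=f'$ off the spine. The bypasses that are not global are thus exactly the $J$ open detours and the $B_2+B_3$ chords. Their time intervals are disjoint, so every subset of them gives exactly one accessible path. This proves \eqref{eq:decomp}.

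Recall that a good spine is self-avoiding exactly when $B_1=0$. Proposition~\ref{prop:plant} and \eqref{eq:decomp} give
\[
\lambda^{-1}\E[X\,g(X,\Lambda)]=\E\bigl[g\bigl(X(f^\circ)+2^{J+B_2+B_3},\Lambda(f^\circ)\bigr);\,B_1=0\bigr]+\eps .
\]
The field $f^\circ$ is a function of $f$ and the $k$-ends, and $f$ is independent of $(\gamma,f')$. By Propositions~\ref{prop:B} and~\ref{prop:J}, at a cost of $O(n^{-1/3})$ we may treat $B_1,B_2,B_3,J$ as Poisson variables independent of each other and of $f^\circ$. Then $B_1=0$ has probability $e^{-b}$, and $J+B_2+B_3$ has mean
\[
(ax_*+b)+(a-2)x_*+b=2\kappa .
\]
An application of \eqref{eq:tilt} completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:dir} and \ref{thm:main}}\label{sec:proof}

Let $\mu=\lambda e^{-b}$. For $0\le z\le1$ put $h(z)=\E\,z^{2^{\widehat K}-1}$ and $H(z)=\int_z^1h(\zeta)\,d\zeta$, so that $0\le H(z)\le1-z$. Since $2^{-j}\Prob(\widehat K=j)=e^{-\kappa}\Prob(K_1=j)$, we have $H(z)=e^{-\kappa}(1-\E z^{2^{K_1}})$. Therefore
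\begin{equation}\label{eq:genY}
\E z^Y=\E\exp\bigl(-\mu H(z)WW'\bigr).
\end{equation}

Fix $z$, and for $z\le\zeta\le1$ define
\[
\Phi(\zeta)=\E\bigl[\zeta^X\,e^{-\mu\Lambda(H(z)-H(\zeta))}\bigr].
\]
For each $n$ the variables $X$ and $\Lambda$ are bounded, so
\[
\Phi'(\zeta)=\E\bigl[\bigl(X\zeta^{X-1}-\mu h(\zeta)\Lambda\zeta^X\bigr)e^{-\mu\Lambda(H(z)-H(\zeta))}\bigr].
\]
Apply Proposition~\ref{prop:key} with $g(j,y)=\zeta^{j-1}e^{-\mu y(H(z)-H(\zeta))}$ for $j\ge1$, $y\ge0$, and with $g(0,y)=0$. This function takes values in $[0,1]$, and we obtain $\Phi'(\zeta)=\lambda\eps$ uniformly in $z$ and $\zeta$. Hence
\[
\E z^X=\Phi(z)=\Phi(1)+(1-z)\lambda\eps=\E e^{-\mu H(z)\Lambda}+(1-z)\lambda\eps .
\]
By \eqref{eq:Lambda}, replacing $\Lambda$ by $WW'$ changes the last expectation by $O((1-z)\lambda n^{-c})$. In view of \eqref{eq:genY}, this proves Theorem~\ref{thm:main}(i).

For part (ii), let $c\le1$ be an exponent valid in part (i), and put $\delta=c/3$. If $n^{-\delta}\le\lambda\le n^\delta$, take $z=0$ in part (i). If $\lambda<n^{-\delta}$, both $\Prob(X>0)$ and $\Prob(Y>0)$ are at most $\lambda$. Finally, at $\lambda=n^\delta$ both $\Prob(Y=0)$ and $\Prob(X=0)$ are polynomially small, by Proposition~\ref{prop:W} and part (i). Both probabilities decrease as $\alpha$ decreases, so they remain polynomially small for all larger $\lambda$. This proves part (ii).

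In Model~\ref{mod:dir} we have $\lambda=n(1-\alpha)^{n-1}$, $b=0$ and $\kappa=1$, and $WW'$ has the law of $E_1E_2$. So \eqref{eq:dirunif} is part (ii). For $\alpha=\frac{\ln n+s}{n}$ we have $\lambda\to e^{-s}$. Part (i) then gives convergence of the generating function of $X$ on $[0,1]$, and hence convergence in law. This proves Theorem~\ref{thm:dir}. \qed

\subsection{Proof of Corollary \ref{cor:super}}\label{sec:super}

Here $\E[X]=\lambda\to\infty$ and $\lambda\le n$. The error $\eps$ need not be small in this range. As in \cite{BBS1}, we use the second moment instead: by \cite[Proposition 2.15]{HM}, under the hypothesis of the corollary,
\[
\E[X^2]=(4+o(1))\,n^2(1-\alpha)^{2n}=(4+o(1))\lambda^2 .
\]

In $\Q_n$ the spine is always self-avoiding, and its middle avoids the balls of radius $k$ about $0$ and $w$. So $\Lambda(f^\gamma)=\Lambda(f^\circ)$ whenever the $k$-ends are regular. Fix $L>0$, and put $\Lambda_L=\min(\Lambda,L)$. Proposition~\ref{prop:plant} and \eqref{eq:tilt}, whose error does not involve $\lambda$, give
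\[
\lambda^{-1}\E[X\Lambda_L]=\E[\Lambda\Lambda_L]+o(1).
\]
Let $\Pi=E_1E_2$ and $\Pi_L=\min(\Pi,L)$. By \eqref{eq:Lambda},
\[
\lim_{n\to\infty}\E\bigl[(X/\lambda-\Lambda_L)^2\bigr]=4-2\E[\Pi\,\Pi_L]+\E[\Pi_L^2].
\]
As $L\to\infty$ the right side tends to $4-\E[\Pi^2]=0$. Since $\Lambda_L$ converges in law to $\Pi_L$ for each $L$, it follows that $X/\lambda$ converges in law to $\Pi$. \qed

\end{document}
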